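\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\mathcal{R}_R}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sflow}{sf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The Breit--Wigner formula for the scattering matrix]{The Breit--Wigner formula for the scattering matrix of an arbitrary short-range potential}
\author{Claude}
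\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scattering matrix $S(E)$ of the semiclassical Schr\"odinger operator with a bounded short-range potential. We assume no smoothness, analyticity, barrier or non-trapping condition, and the resonances may overlap. We prove that, up to a uniformly small error, $S(E)$ is a slowly varying unitary operator times a product of rank one Breit--Wigner factors, one for each resonance of the potential cut off at a large radius. It follows that the spectral flow of $S(E)$ through most points of the unit circle counts the narrow resonances. For compactly supported potentials the error term in this count is of optimal order. We also give a version in which resonances do not appear: the spectral flow lies between the number of quasimodes and the number of large singular values of the cut-off resolvent.
\end{abstract}

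\maketitle

\section{Introduction}

\subsection{The set-up}
Let
\[
H=H_0+V,\qquad H_0=-h^2\Delta\quad\text{in }L^2(\re^d),\qquad d\ge2,\quad 0<h\le1,
\]
where $V$ is a real measurable function such that
\begin{equation}\label{sr}
|V(x)|\le C_0(1+|x|)^{-\rho},\qquad \rho>1 .
\end{equation}
This bound suffices to define the scattering matrix $S(E)=S(E;V)$, a unitary operator in $L^2(\Sph)$ with $S(E)-I$ compact. It is the only standing hypothesis of this paper.

For $\theta\in(0,2\pi)$ and an interval of energies $\Delta=[a,b]$, we write $\sflow(\theta;\Delta)$ for the spectral flow of $S(E)$ through $e^{i\theta}$. This is the net number of eigenvalues which pass through $e^{i\theta}$ anti-clockwise while $E$ runs from $a$ to $b$.

\subsection{The Breit--Wigner effect}
In physics, a resonance $z=E_r-i\Gamma/2$ near the real axis is expected to appear in $S(E)$ as a factor
\begin{equation}\label{bw}
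b(E)=I-\frac{i\Gamma}{E-z}\,P=I-P+\frac{E-\bar z}{E-z}\,P ,
\end{equation}
where $P$ is a rank one orthogonal projection. Overlapping resonances are modelled by a product of such factors \cite{Si}. The non-trivial eigenvalue of $b(E)$ makes one turn around the circle as $E$ passes $E_r$.

Nakamura and Pushnitski \cite{NP} found this turn in the spectrum of $S(E)$ for shape resonances. Their potential is smooth, it has a well enclosed by a barrier, and it is non-trapping outside the barrier. They consider an exponentially short interval around an isolated level of the well, and show that the spectral flow through most points equals the multiplicity of the level. They ask how the individual eigenvalues behave, and what remains of the Breit--Wigner effect when $\rho\le d$, so that $\det S(E)$ need not exist. They also expect their conclusion to persist in other models with resonances close to the real axis.

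For general trapping, the existing theory concerns the determinant. Let
\[
\omega(z,\Delta)=\frac1\pi\int_\Delta\frac{|\Im z|}{|E-z|^2}\,dE
\]
be the harmonic measure of $\Delta$ seen from $z$. Petkov and Zworski \cite{PZ1,PZ2} (see also \cite{BS,BP} and the survey \cite{Z}) proved formulas of the type
\begin{equation}\label{pz}
\frac1{2\pi}\bigl[\arg\det S(E)\bigr]_a^b=\sum_z\omega(z,\Delta)+O(|\Delta|h^{-d}),
\end{equation}
where the sum is over the nearby resonances. Regularised determinants were treated in \cite{BB}. Bony, Michel and Ramond \cite{BMR} obtained a Breit--Wigner formula for the phase for smooth non-analytic potentials with $\rho>d$. The left hand side of \eqref{pz} is only the mean of $\sflow(\theta;\Delta)$ over $\theta$, so \eqref{pz} does not locate any eigenvalue. The Breit--Wigner formulas and residue estimates for amplitudes and cross-sections that we know of, such as \cite{Na,GMR,St2}, concern shape resonances or isolated resonances.

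We prove the following for every potential satisfying \eqref{sr}.
\begin{enumerate}
\item[(i)] The product formula holds for the whole operator $S(E)$, with a polynomial bound on the derivative of the background (Theorem~\ref{thm1}).
\item[(ii)] The spectral flow through most points equals the number of narrow resonances (Theorem~\ref{thm2}). Thus the expectation of \cite{NP} is correct throughout short-range potential scattering, and polynomially small widths are enough.
\item[(iii)] Each quasimode forces a turn, with no loss in the accuracy (Theorem~\ref{thm3}).
\end{enumerate}
Under \eqref{sr} alone the resolvent need not have a continuation. Therefore (i) and (ii) use the resonances of a cut-off potential, while (iii) refers to $H$ only. We do not claim that the powers of $h$ are optimal when the support of $V$ is not compact. We do not treat long-range potentials.

\section{Main results}

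\subsection{Assumptions}
Fix $E_0>0$ and put
\[
r=E_0/10,\qquad J=[E_0-r,E_0+r],\qquad D_s=\{z:|z-E_0|<sr\}.
\]
The potential may depend on $h$, provided that \eqref{sr} holds. The constants $C$, $c$, $K$ depend only on $d$, $\rho$, $C_0$, $E_0$. We use the exponents
\[
\nu=\max\Bigl\{1,\frac1{\rho-1}\Bigr\},\qquad \kappa=(\nu+1)(d-1),\qquad q=\frac{\rho-1}{d+\rho-2},
\]
and the radius $R_h=Kh^{-\nu}$, where $K\ge1$ is fixed in Lemma~\ref{ext}. We denote singular values by $s_j(\cdot)$ and the trace norm by $\norm{\cdot}_1$.

\subsection{The cut-off potentials. Resonances}
For $R\ge1$ let $\chi_R$ be the indicator of the ball $B_R=\{|x|\le R\}$, and set
\[
V_R=\chi_RV,\qquad N=(R/h)^d .
\]
The cut-off resolvent of $H_0+V_R$ continues meromorphically from the upper half-plane to $D_9$. Its poles are the \emph{resonances}. We denote by $\Res$ the list of resonances in $D_2$, repeated according to multiplicity. They all have $\Im z<0$. If $\supp V\subset B_R$, these are the resonances of $H$.

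\subsection{The scattering matrix}
Cutting off the potential has little effect on $S(E)$. The point of the next statement is that resonant energies are not excluded.

\begin{prop}\label{tail}
If $R\ge R_h$, then for all $E\in J$
\[
\norm{S(E;V)-S(E;V_R)}\le Ch^{-1}R^{1-\rho}.
\]
\end{prop}

Several results below hold for points $e^{i\theta}$ which are not too close to the spectrum of a scattering matrix. Most points are of this kind.

\begin{prop}\label{few}
For $E\in J$ and $\delta>0$, the set of $\theta\in(0,2\pi)$ such that $\dist(e^{i\theta},\spec S(E))\le\delta$ has measure at most $C(h^{-\kappa}\delta)^q$.
\end{prop}

These propositions are proved in Section~\ref{s32} and Appendix~\ref{appB} respectively.

\subsection{Main results}
The first theorem is the Breit--Wigner formula for the scattering matrix.

\begin{thm}\label{thm1}
Let $R\ge1$. Then $\Res$ has $n\le CN$ elements. Enumerate them in any order as $z_1,\dots,z_n$. There exist rank one orthogonal projections $P_1,\dots,P_n$ and an analytic family of unitary operators $S^\flat(E)$, with $S^\flat(E)-I$ of trace class, such that for $E\in J$
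\begin{equation}\label{fact}
S(E;V_R)=S^\flat(E)\,b_n(E)\cdots b_1(E),\qquad \Bigl\|\frac{dS^\flat}{dE}\Bigr\|_1\le CN .
\end{equation}
Here $b_j$ is the factor \eqref{bw} built from $z_j$ and $P_j$. If $R\ge R_h$, then
\[
\sup_{E\in J}\norm{S(E;V)-S^\flat(E)\,b_n(E)\cdots b_1(E)}\le Ch^{-1}R^{1-\rho}.
\]
\end{thm}

Taking for $R$ a large power of $1/h$, we can make the last error smaller than any given power of $h$, while $N$ remains polynomial. The second theorem turns the mean value formula \eqref{pz} into a statement about individual points of the circle.

\begin{thm}\label{thm2}
Let $\Delta\subset J$ be a closed interval, and let $\Lambda$ be any sublist of $\Res$, with $m$ elements. Put
\begin{align*}
\mathcal E_-&=2\pi\sum_{z\in\Lambda}\bigl(1-\omega(z,\Delta)\bigr)+CN|\Delta|,\\
\mathcal E_+&=2\pi\sum_{z\in\Res\setminus\Lambda}\omega(z,\Delta)+CN|\Delta| .
\end{align*}
{\rm(i)} If $\supp V\subset B_R$, $R\ge1$, then
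\[
\int_0^{2\pi}\bigl(m-\sflow(\theta;\Delta)\bigr)_+\,d\theta\le\mathcal E_-,\qquad
\int_0^{2\pi}\bigl(\sflow(\theta;\Delta)-m\bigr)_+\,d\theta\le\mathcal E_+ .
\]
{\rm(ii)} In general, let $R\ge R_h$. Then the sets $\{\theta:\sflow(\theta;\Delta)<m\}$ and $\{\theta:\sflow(\theta;\Delta)>m\}$ have measures at most $\mathcal E_-+\mathcal E_0$ and $\mathcal E_++\mathcal E_0$ respectively, where $\mathcal E_0=C(h^{-\kappa-1}R^{1-\rho})^q$.
\end{thm}

The quantity $\mathcal E_-$ does not involve the resonances outside $\Lambda$. For example, let $\supp V\subset B_1$, and let $z$ be a resonance of width $\Gamma=o(h^d)$. Centre $\Delta$ at $\Re z$ and take $\Gamma\ll|\Delta|\ll h^d$. Then $\sflow(\theta;\Delta)\ge1$ outside a set of measure $o(1)$, wherever the other resonances may be. The scale $h^d$ is that of the mean level spacing, and the term $N|\Delta|$ cannot be improved; see Section~\ref{s53}.

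For an isolated cluster we can say where the exceptional points lie.

\begin{cor}\label{cluster}
Let $\Delta=[a,b]\subset J$ have midpoint $E_*$ and length $\e$, and let $R\ge R_h$. Suppose that $|z_j-E_*|\le\Gamma$ for $j\le m$ and $|z_j-E_*|\ge\ell$ for $j>m$, where $4\Gamma\le\e\le\ell\le1$. Put
\[
\delta=C\bigl(m\Gamma/\e+N\e/\ell+h^{-1}R^{1-\rho}\bigr).
\]
Then
\[
\norm{S(E)-S(a)\,b_m(E)\cdots b_1(E)}\le\delta,\qquad E\in\Delta,
\]
and $\sflow(\theta;\Delta)=m$ whenever $\dist(e^{i\theta},\spec S(a))>2\delta$. If $\supp V\subset B_R$, then any $R\ge1$ is allowed and the last term in $\delta$ can be dropped.
\end{cor}

Thus, up to an error $\delta$, the eigenvalues of $S(E)$ are those of an explicit rank $m$ perturbation of the fixed operator $S(a)$. For $m=1$ this is the model whose eigenphases were described by Macek \cite{M}.

The third theorem does not mention resonances. For an interval $\Delta=[a,b]$ with midpoint $E_*$ and length $\e$, put $R=\e^{-1/\rho}$. Let $m(\Delta)$ be the largest dimension of a subspace of $H^2(\re^d)$ whose non-zero elements satisfy
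\begin{equation}\label{qm}
\supp u\subset B_R,\qquad \norm{(H-E_*)u}<\tfrac\e2\norm u .
\end{equation}

\begin{thm}\label{thm3}
Let $\Delta=[a,b]\subset J$ be so short that $R=\e^{-1/\rho}\ge R_h$, and let $T=\chi_R(H-a-i0)^{-1}\chi_R$. Suppose that
\[
\eta:=\dist\bigl(e^{i\theta},\spec S(a)\cup\spec S(b)\bigr)>Ch^{-1}\e^{1-1/\rho}.
\]
Then $\sflow(\theta;\Delta)$ equals the number of eigenvalues greater than $1/\e$ of the compact self-adjoint operator $A_\theta$ defined in \eqref{Atheta}. Moreover,
\begin{equation}\label{sandwich}
m(\Delta)\le\sflow(\theta;\Delta)\le\#\Bigl\{j: s_j(T)>\frac{\eta}{4\e}\Bigr\}.
\end{equation}
\end{thm}

In particular, the flow through such points is never negative. We now return to the model of \cite{NP} and keep only the barrier.

\begin{cor}\label{well}
Let $\Omega$ be a fixed bounded open set, and let $V\ge E_0+2r$ in a fixed neighbourhood of $\partial\Omega$. There exists $\alpha_0>0$ with the following property. Let $0<\alpha<\alpha_0$, let $\Delta\subset J$ have midpoint $E_*$ and length $\e=e^{-\alpha/h}$, and let $h$ be small. Suppose that the Dirichlet realisation of $H_0+V$ in $\Omega$ has $m$ eigenvalues in $[E_*-\e/4,E_*+\e/4]$. Then $\sflow(\theta;\Delta)\ge m$ for all $\theta$ outside a set of exponentially small measure.
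\end{cor}

\subsection{Method of proof}
For the potential $V_R$ we continue $S(E)$ to the upper half-plane and divide out its zeros one at a time. This division goes back to Potapov \cite{Po} and, in scattering theory, to Lax and Phillips \cite{LP}. The difficulty is to bound the quotient. For the determinant this was done by function theory in \cite{PZ2}. We apply such arguments to all exterior powers of $S$. This gives a trace norm version of Wigner's causality inequality \cite{W}, which transfers bounds from the determinant to the operator.

The tail of $V$ is handled by an estimate for scattering solutions outside $B_{R_h}$ which does not feel the trapping (Lemma~\ref{ext}). Exterior resolvent estimates of this kind are due to Burq \cite{Bu}, Cardoso and Vodev \cite{CV} and Datchev \cite{Da} for more regular potentials. Our proof uses the energy method of Kato \cite{K1}, in the form developed in \cite{Da,Sh,Vo}.

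For Theorem~\ref{thm3} we replace the change of energy by a change of the potential inside $B_R$. This is the device of Kapur and Peierls \cite{KP}; it has also been used in \cite{GMS}. The resulting family is monotone, as in \cite{K2}, and its crossings are counted by a variant of Pushnitski's formula \cite{Pu}. The theorem is a counterpart, for eigenphases, of the passage from quasimodes to resonances in \cite{TZ,St1}.

\section{Scattering theory and spectral flow}

\subsection{The stationary representation}\label{s31}
We refer to \cite{Y} for the following facts. For $\xi\in\Sph$ put
\[
(\F_Ef)(\xi)=2^{-1/2}(2\pi h)^{-d/2}E^{(d-2)/4}\int e^{-i\sqrt E\,\xi\cdot x/h}f(x)\,dx .
\]
The operator $H$ has no positive eigenvalues, and $(H-E-i0)^{-1}$ exists between the usual weighted spaces. The scattering solutions are given by
\[
\Phi_V=\Phi_V(E)=\bigl(I-(H-E-i0)^{-1}V\bigr)\F_E^* .
\]
One has
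\begin{equation}\label{stat}
S(E;V)=I-2\pi i\,\F_EV\Phi_V,\qquad \pi\,\Phi_V\Phi_V^*=\Im(H-E-i0)^{-1}.
\end{equation}
For two short-range potentials,
\begin{align}
S(E;V_1)-S(E;V_2)&=-2\pi i\,S(E;V_2)\,\Phi_{V_2}^*(V_1-V_2)\Phi_{V_1},\label{two}\\
\Phi_{V_1}&=\Phi_{V_2}-(H_0+V_2-E-i0)^{-1}(V_1-V_2)\Phi_{V_1}.\label{ls}
\end{align}

The operator $\F_z\chi_R$ is holomorphic in $z\in D_9$, and
\begin{equation}\label{sv}
s_j(\F_z\chi_R)\le\exp\bigl(CR/h-cj^{1/(d-1)}\bigr),\qquad R\ge1 .
\end{equation}
To see this, expand the exponential in its Taylor series. The terms of degree less than $k$ give an operator of rank at most $Ck^{d-1}$, and the remainder has norm at most $e^{CR/h-k}$.

The operator $S(z;V_R)$ is meromorphic in $D_9$ and holomorphic at the points with $\Im z\ge0$. It differs from $I$ by a trace class operator. \emph{The zeros of its determinant in the upper half of $D_9$ are the conjugates of the resonances, with multiplicities} (cf.\ \cite{DZ,PZ2}). Indeed, let $G_\pm(z)$ be the continuations of the free resolvent from $\pm\Im z>0$. Since $G_+(z)-G_-(z)=2\pi i\,\F_{\bar z}^*\F_z$, we have
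\[
\det S(z;V_R)=\det\bigl((I+V_RG_+(z)\chi_R)^{-1}(I+V_RG_-(z)\chi_R)\bigr).
\]
So the poles of the determinant in the lower half-plane are the resonances, and it remains to use $S(z)S(\bar z)^*=I$.

\subsection{The exterior estimate}\label{s32}
The following lemma is proved in Appendix~\ref{appA}.

\begin{lem}\label{ext}
If $K$ is large enough, then for every potential satisfying \eqref{sr} with $C_0+2^\rho$ in place of $C_0$, and for all $E\in J$, $R\ge R_h$ and $g\in L^2(\Sph)$,
\[
\int_{|x|\ge R}|x|^{-\rho}\,|\Phi_V(E)g|^2\,dx\le Ch^{-1}R^{1-\rho}\norm g^2 .
\]
\end{lem}

Let $V_1$, $V_2$ be two such potentials which coincide in $B_R$. By \eqref{two} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail2}
\norm{S(E;V_1)-S(E;V_2)}\le Ch^{-1}R^{1-\rho}.
\end{equation}
This proves Proposition~\ref{tail}.

Next, let the potential be supported in $B_R$, $R\ge R_h$, and let $u=\Phi_V(E)g$. Then $(H_0-E)u=0$ outside $B_R$. The interior elliptic estimate and Lemma~\ref{ext} give
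\begin{equation}\label{ann}
\sum_{|\alpha|\le2}\norm{(h\partial)^\alpha u}_{L^2(3R/2\le|x|\le3R)}\le C\norm u_{L^2(R\le|x|\le4R)}\le C(R/h)^{1/2}\norm g .
\end{equation}
Throughout, $\psi(x)=\psi_0(x/R)$, where $\psi_0$ is a fixed smooth function, equal to $1$ in $B_2$ and supported in $B_3$. Note that
\begin{equation}\label{comm}
\norm{[H_0,\psi]v}\le C(h/R)\sum_{|\alpha|\le1}\norm{(h\partial)^\alpha v}_{L^2(2R\le|x|\le3R)} .
\end{equation}

\subsection{Spectral flow}
Let $\mathcal U$ be the group of unitary operators $U$ with $U-I$ compact. It is path connected. For the definition of the spectral flow $\sflow(\theta;U)$ of a norm continuous path $U(t)\in\mathcal U$, $a\le t\le b$, see \cite[Section~3]{NP}. The flow is additive under concatenation and invariant under homotopies with fixed ends. In statements involving integrals over $\theta$ we ignore the countable set of eigenvalues at the ends of the paths.

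\begin{lem}\label{sf}
{\rm(i)} Let two paths satisfy $\norm{U(t)-\widetilde U(t)}\le\delta$ for all $t$. If the distance from $e^{i\theta}$ to $\spec U(a)\cup\spec U(b)$ exceeds $\delta$, then $\sflow(\theta;U)=\sflow(\theta;\widetilde U)$.

{\rm(ii)} Let $U$ be analytic, and let $Q=-iU^*U'$ be continuous in the trace norm. Write $Q=Q_+-Q_-$ for the decomposition into positive and negative parts. Then
\[
\int_0^{2\pi}\bigl(\sflow(\theta;U)\bigr)_\pm\,d\theta\le\int_a^b\tr Q_\pm(t)\,dt .
\]

{\rm(iii)} Let $X,Y\in\mathcal U$, and let $P$ be a rank one orthogonal projection. The loop $X(I-P+e^{it}P)Y$, $0\le t\le2\pi$, has flow $1$ through every point.
\end{lem}

\begin{proof}
(i) We have $\delta<2$. The homotopy $U(t)\exp\bigl(s\log(U(t)^*\widetilde U(t))\bigr)$, $0\le s\le1$, stays within $\delta$ of $U(t)$. Hence no eigenvalue reaches $e^{i\theta}$ along the tracks of its ends.

(ii) The eigenvalues other than $1$ are given locally by analytic functions $e^{i\theta_j(t)}$ with orthonormal eigenvectors $e_j(t)$, and $\theta_j'=\ip{Qe_j}{e_j}$. By the change of variables formula, the integral over $\theta$ of the number of anti-clockwise crossings is
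\[
\int_a^b\sum_j(\theta_j')_+\,dt\le\int_a^b\tr Q_+\,dt .
\]
The clockwise crossings are treated in the same way.

(iii) This is clear if $X=Y=I$. Deforming $X$ and $Y$ to $I$ does not change the flow of the loop.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\subsection{A factorisation result}
Let $D_s^+=D_s\cap\{\Im z>0\}$ and $J_s=[E_0-sr,E_0+sr]$. Put $L(y)=(1+\log(1+1/y))^d$. Fix a function $f\in C_c^\infty((E_0-7r,E_0+7r))$ with $0\le f\le1$ and $f=1$ on $J_6$.

\begin{prop}\label{abstract}
Let $F(z)-I$ be a trace class valued holomorphic function in a neighbourhood of $\overline{D_8^+}$. Suppose that $F(E)$ is unitary for real $E$, and put $Q=-iF^*F'$ on the real axis. Assume that for some $M\ge1$
\begin{gather}
\sum_j\log\bigl(1+s_j(F(z)-I)\bigr)\le ML(\Im z),\qquad z\in\overline{D_8^+},\ \Im z>0,\label{ha}\\
\int f(E)\tr Q(E)\,dE\le M.\label{hb}
\end{gather}
Then $\det F$ has $n\le CM$ zeros in $D_2^+$. For any enumeration $\bar z_1,\dots,\bar z_n$ of these zeros one has $F=F^\flat b_n\cdots b_1$, where the $b_j$ are as in Theorem~\ref{thm1} and $\norm{dF^\flat/dE}_1\le CM$ on $J$.
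\end{prop}

\begin{proof}
1) Let $u$ be either $\log|\det F|$ or $\log\norm{\wedge^kF}$, where $\wedge^kF$ is the $k$-th exterior power. Then $u$ is subharmonic in $D_8^+$ and vanishes on the diameter. Since $s_j(F)\le1+s_j(F-I)$, the bound \eqref{ha} gives $u\le ML(\Im z)$ on the arc. The function $L(\Im z)$ is integrable over the arc. Seen from $z\in D_7^+$, the harmonic measure on the arc has density at most $C\Im z$. Hence
\begin{equation}\label{pl}
u(z)\le C_1M\Im z,\qquad z\in D_7^+,
\end{equation}
with $C_1$ independent of $k$.

2) For real $E$ we have $F(E+iy)=F(E)(I-yQ(E)+O(y^2))$. Let $e_1,\dots,e_k$ be orthonormal eigenvectors of $Q(E)$ with eigenvalues $\lambda_1,\dots,\lambda_k$. Applying $\wedge^kF(E+iy)$ to $e_1\wedge\dots\wedge e_k$, we get
\[
\norm{\wedge^kF(E+iy)}\ge1-y(\lambda_1+\dots+\lambda_k)+O(y^2).
\]
Compare this with \eqref{pl} as $y\to+0$. Since the eigenvectors and $k$ are arbitrary,
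\begin{equation}\label{wigner}
\tr Q_-(E)\le C_1M,\qquad |E-E_0|<7r .
\end{equation}

3) The function $v=C_1M\Im z-\log|\det F|$ is non-negative and superharmonic in $D_7^+$, and it vanishes on the diameter. Its normal derivative there is $\partial_yv=C_1M+\tr Q\ge0$. So \eqref{hb} implies
\begin{equation}\label{mass}
\int_{J_6}(C_1M+\tr Q)\,dE\le CM .
\end{equation}
Let $G$ be the Green function of $D_7^+$, with singularity $-\log|z-\zeta|$. By the maximum principle, $v\ge\sum_jG(\cdot,\bar z_j)$. Hence $\partial_yv\ge\sum_j\partial_yG(\cdot,\bar z_j)$ on $J_6$. The integral of $\partial_yG(\cdot,\zeta)$ over $J_6$ is $2\pi$ times the harmonic measure of $J_6$ in $D_7^+$, seen from $\zeta$. This is at least $c$ for $\zeta\in D_2^+$. Thus \eqref{mass} gives $n\le CM$.

4) Since $\det F(\bar z_1)=0$, the operator $F(\bar z_1)$ has a kernel. Let $P_1$ be the orthogonal projection onto a line in this kernel. Then
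\[
F(z)b_1(z)^{-1}=F(z)(I-P_1)+\frac{z-z_1}{z-\bar z_1}F(z)P_1
\]
is holomorphic, is unitary on the real axis, and its determinant has one zero fewer. Repeating this step, we obtain $F^\flat=Fb_1^{-1}\cdots b_n^{-1}$, whose determinant has no zeros in $D_2^+$.

On the arc of $D_8^+$ we have $|z-z_j|\le2|z-\bar z_j|$. As $P_j$ has rank one, it follows that $\norm{\wedge^kb_j^{-1}}\le2$ and $|\det b_j^{-1}|\le2$ there. So the bounds on the arc used in step 1 hold for $F^\flat$ with an extra term $n\log2\le CM$. Therefore \eqref{pl} and \eqref{wigner} hold for $F^\flat$ and $Q^\flat=-i(F^\flat)^*(F^\flat)'$, with a constant $C_2\ge C_1$.

5) The function $v^\flat=C_2M\Im z-\log|\det F^\flat|$ is non-negative and \emph{harmonic} in $D_2^+$, and it vanishes on the diameter. By the Poisson formula in $D_{3/2}^+$, the values of $\partial_yv^\flat=C_2M+\tr Q^\flat$ at any two points of $J$ are comparable. Also,
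\[
\tr Q^\flat(E)=\tr Q(E)-\sum_j\frac{2|\Im z_j|}{|E-z_j|^2}\le\tr Q(E).
\]
By \eqref{mass}, the integral of $\partial_yv^\flat$ over $J$ is at most $CM$. Hence $\tr Q^\flat\le CM$ at every point of $J$. Finally,
\[
\norm{dF^\flat/dE}_1=\norm{Q^\flat}_1=\tr Q^\flat+2\tr Q^\flat_-\le CM .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
We apply Proposition~\ref{abstract} to $F(z)=S(z;V_R)$ with $M=CN$.

1) For $\Im z>0$ we have
\[
F(z)-I=-2\pi i\,\F_z\bigl(V_R-V_R(H_0+V_R-z)^{-1}V_R\bigr)\F_{\bar z}^*,
\]
and the resolvent has norm at most $1/\Im z$. By \eqref{sv},
\[
s_j(F(z)-I)\le\exp\bigl(X-cj^{1/(d-1)}\bigr),\qquad X=CR/h+\log(1+1/\Im z).
\]
So the sum in \eqref{ha} is at most $CX^d\le CNL(\Im z)$.

2) Put $H_s=H_0+sV_R$ and $\Phi_s=\Phi_{sV_R}(E)$. Differentiating \eqref{two} in the coupling constant, we find that $\det F(E)=e^{i\Theta(E)}$, where
\[
\Theta(E)=-2\pi\int_0^1\tr(\Phi_s^*V_R\Phi_s)\,ds .
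\]
The function $\Theta$ is continuous, so $\Theta'=\tr Q$. By \eqref{stat}, $\Phi_s\Phi_s^*$ is the spectral density of $H_s$. Therefore
\[
\Bigl|\int f\tr Q\,dE\Bigr|=\Bigl|\int f'\Theta\,dE\Bigr|\le2\pi C_0\int_0^1\tr\bigl(\chi_R\,|f'|(H_s)\,\chi_R\bigr)\,ds .
\]
We have $|f'|(H_s)\le Ce^{-H_s}$. By the Feynman--Kac formula, the kernel of $e^{-H_s}$ is at most $e^{C_0}(4\pi h^2)^{-d/2}$. Thus the right hand side is at most $CN$, and \eqref{hb} holds.

3) By Section~\ref{s31}, the zeros of $\det F$ in $D_2^+$ are the conjugates of the points of $\Res$. This proves the bound on $n$ and \eqref{fact}. The last assertion follows from Proposition~\ref{tail}.\qed

\section{Proof of Theorem~\ref{thm2}}

\subsection{Counting the turns}
1) Consider first the potential $V_R$. In \eqref{fact} all $n+1$ factors move simultaneously as $E$ runs through $\Delta$. This path is homotopic, with fixed ends, to the path in which the factors move one after another. So it is homotopic to a concatenation of a path $S^\flat(E)Y_0$ and paths $X_jb_j(E)Y_j$, $E\in\Delta$, with constant $X_j,Y_j\in\mathcal U$.

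By Lemma~\ref{sf}(ii), the flow $\gamma(\theta)$ of the first path satisfies $\int|\gamma|\,d\theta\le CN|\Delta|$.

The path $X_jb_j(E)Y_j$ is an arc of length $2\pi\omega(z_j,\Delta)$ of a loop as in Lemma~\ref{sf}(iii). Let $\beta_j(\theta)$ be its flow. Then the complementary arc has flow $\alpha_j=1-\beta_j$. Along this loop $Q\ge0$ and $\tr Q=1$. By Lemma~\ref{sf}(ii), we have $\alpha_j,\beta_j\ge0$ and
\[
\int\beta_j\,d\theta\le2\pi\omega(z_j,\Delta),\qquad\int\alpha_j\,d\theta\le2\pi\bigl(1-\omega(z_j,\Delta)\bigr).
\]
Part (i) now follows from the identity
\[
\sflow\bigl(\theta;S(\cdot\,;V_R)\bigr)-m=\gamma-\sum_{z_j\in\Lambda}\alpha_j+\sum_{z_j\notin\Lambda}\beta_j .
\]

2) Let $\delta=Ch^{-1}R^{1-\rho}$. By Proposition~\ref{tail} and Lemma~\ref{sf}(i), the flows for $V$ and $V_R$ agree unless $e^{i\theta}$ is within $\delta$ of $\spec S(a;V)\cup\spec S(b;V)$. By Proposition~\ref{few}, such $\theta$ form a set of measure at most $\mathcal E_0$. Since flows are integers, (ii) follows from step 1.\qed

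\subsection{Proof of Corollary~\ref{cluster}}
Let $B=b_m\cdots b_1$. For real $E$ with $|E-E_*|\ge\e/2$ we have
\begin{equation}\label{Bsmall}
\norm{B(E)-I}\le8m\Gamma/\e .
\end{equation}
For $j>m$ we have $\norm{b_j'}\le4/\ell$ on $\Delta$. Hence $S^\flat b_n\cdots b_{m+1}$ varies by at most $CN\e/\ell$ on $\Delta$. Together with \eqref{Bsmall} at $E=a$ and Theorem~\ref{thm1}, this gives the norm estimate.

By Lemma~\ref{sf}(i), we may replace $S(E)$ by $S(a)B(E)$ when computing the flow. As $E$ runs through $\re\cup\{\infty\}$, the latter family is a loop. It is homotopic to a concatenation of $m$ loops as in Lemma~\ref{sf}(iii), so its flow is $m$. By \eqref{Bsmall}, the part of the loop with $E\notin\Delta$ stays within $\delta$ of $S(a)$, and contributes nothing.\qed

\subsection{Optimality of the error term}\label{s53}
Let $0\le V\in C_c^\infty(B_1)$ be independent of $h$, with $\max V>E_0+r$. Let $0\le\varphi\in C_c^\infty(J)$ be non-zero, and put $Q=-iS^*S'$. The Birman--Krein formula and the Weyl asymptotics of the trace give
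\[
\frac1{2\pi}\int\varphi\tr Q\,dE=(2\pi h)^{-d}\iint\bigl(\varphi(|p|^2+V(x))-\varphi(|p|^2)\bigr)\,dx\,dp+o(h^{-d}).
\]
The double integral is negative. By \eqref{wigner} and \eqref{mass}, $\int_J|\tr Q|\,dE\le Ch^{-d}$. Now divide $J$ into intervals of length $\e$, and approximate $\varphi$ by a constant on each of them. For all small $h$ and $\e$, we find an interval $\Delta$ of length $\e$ with $\int_\Delta\tr Q\,dE\le-c_V\e h^{-d}$, where $c_V>0$. This integral equals $\int_0^{2\pi}\sflow(\theta;\Delta)\,d\theta$, see \cite{Pu}. So the first inequality in Theorem~\ref{thm2}(i), with $\Lambda=\varnothing$, is attained up to a constant factor.

\section{Proof of Theorem~\ref{thm3}}

In this section $R=\e^{-1/\rho}$, $\chi=\chi_R$, and
\[
\Sigma(t)=S(a;V-t\chi),\qquad0\le t\le\e .
\]
Since $t\chi\le2^\rho(1+|x|)^{-\rho}$, Lemma~\ref{ext} applies to the potentials $V-t\chi$ and $V_R-t\chi$.

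\subsection{Freezing the energy}

\begin{lem}\label{freeze}
For $0\le t\le\e$ one has $\norm{S(a+t;V)-\Sigma(t)}\le Ch^{-1}\e^{1-1/\rho}$.
\end{lem}

\begin{proof}
1) The required bound equals $Ch^{-1}R^{1-\rho}$. By \eqref{tail2}, we may replace $V$ by $V_R$ in both operators. Put $E=a+t$ and $W=V_R-t\chi$. For unit vectors $g_1,g_2$, let
\[
u=\Phi_{V_R}(E)g_1,\qquad v=\Phi_W(a)g_2 .
\]
Let $\lambda=(E/a)^{1/2}\in[1,4/3]$ and $\widetilde V(x)=\lambda^{-2}V_R(x/\lambda)$. By scaling,
\[
S(E;V_R)=S(a;\widetilde V),\qquad\widetilde u(x):=\lambda^{1-d/2}u(x/\lambda)=(\Phi_{\widetilde V}(a)g_1)(x).
\]
By \eqref{two}, it suffices to show that $|\ip{(\widetilde V-W)\widetilde u}{v}|\le CtR/h$, because $tR\le R^{1-\rho}$.

2) The function $v$ is orthogonal to $(H_0+W-a)w$ for every compactly supported $w\in H^2$. Taking $w=\psi\widetilde u$ and $w=\psi u$, we get
\[
\ip{(\widetilde V-W)\widetilde u}{v}=\ip{[H_0,\psi]\widetilde u}{v},\qquad
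\ip{[H_0,\psi]u}{v}=-t\ip{(1-\chi)\psi u}{v}.
\]
By \eqref{ann}, the last expression is $O(tR/h)$. Next, write
\[
\widetilde u(x)-u(x)=\int_1^\lambda\partial_s\bigl(s^{1-d/2}u(x/s)\bigr)\,ds .
\]
Here $\lambda-1\le Ct$, and $\partial_s$ acts as $O(R/h)$ times a semiclassical derivative of order at most one. By \eqref{comm} and \eqref{ann},
\[
\norm{[H_0,\psi](\widetilde u-u)}\le Ct(R/h)^{1/2}.
\]
Applying \eqref{ann} to $v$, we obtain $\ip{[H_0,\psi](\widetilde u-u)}{v}=O(tR/h)$, as required.
\end{proof}

\subsection{The crossings of the frozen family}
Put $\Psi=\chi\Phi_V(a)$ and $\Psi_t=\chi\Phi_{V-t\chi}(a)$. The operator $T$ is compact, and $I-tT$ is invertible because $H-t\chi$ has no positive eigenvalues. By \eqref{stat}--\eqref{ls},
\begin{gather}
\Im T=\pi\Psi\Psi^*,\qquad\Psi_t=(I-tT)^{-1}\Psi,\notag\\
\Sigma(t)=S(a)(I+2\pi it\,\Psi^*\Psi_t),\qquad-i\Sigma(t)^*\Sigma'(t)=2\pi\Psi_t^*\Psi_t .\label{Sig}
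\end{gather}
For $e^{i\theta}\notin\spec S(a)$, put $U=e^{i\theta}S(a)^*$ and
\begin{equation}\label{Atheta}
A_\theta=T+2\pi i\,\Psi(U-I)^{-1}\Psi^*=\Re T+\pi\Psi\,i(U+I)(U-I)^{-1}\Psi^* .
\end{equation}
The second expression shows that $A_\theta$ is self-adjoint.

\begin{lem}\label{cross}
Let $e^{i\theta}\notin\spec\Sigma(0)\cup\spec\Sigma(\e)$. Then $\sflow(\theta;\Sigma)$ is the number of eigenvalues of $A_\theta$ in $(1/\e,\infty)$.
\end{lem}

\begin{proof}
By \eqref{Sig}, the equation $\Sigma(t)g=e^{i\theta}g$ is equivalent to the system
\[
g=2\pi it\,(U-I)^{-1}\Psi^*w,\qquad w=tTw+\Psi g,
\]
where the second equation says that $w=\Psi_tg$. Eliminating $g$, we get $w=tA_\theta w$. Thus $g\mapsto\Psi_tg$ is a bijection from $\Ker(\Sigma(t)-e^{i\theta})$ onto $\Ker(I-tA_\theta)$. In particular, $\Psi_t^*\Psi_t$ is positive definite on the former space. By \eqref{Sig}, every crossing of $e^{i\theta}$ is transversal and anti-clockwise. It remains to sum the multiplicities over $0<t<\e$.
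\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
1) By Lemmas~\ref{freeze}, \ref{sf}(i) and \ref{cross}, $\sflow(\theta;\Delta)$ is the number of eigenvalues of $A_\theta$ in $(1/\e,\infty)$.

2) Let $u$ satisfy \eqref{qm}, and put $w=(H-a)u$. Since $u$ is supported in $B_R$, we have $Tw=u$ and $\Psi^*w=0$. Hence $A_\theta w=u$. The inequality in \eqref{qm} reads $\norm{w-\frac\e2u}<\frac\e2\norm u$. Squaring it, we get
\[
\norm w^2<\e\ip uw=\e\ip{A_\theta w}{w}.
\]
In particular, $w\ne0$. So the map $u\mapsto w$ is injective on any subspace as in the definition of $m(\Delta)$. The min-max principle gives the lower bound in \eqref{sandwich}.

3) We have $\norm{(U+I)(U-I)^{-1}}\le2/\eta$ and $\pi\norm{\Psi^*w}^2=\Im\ip{Tw}{w}$. Therefore, for all $w$,
\[
\ip{A_\theta w}{w}\le(1+2/\eta)\norm{Tw}\norm w\le(4/\eta)\norm{Tw}\norm w .
\]
Suppose that $w$ is orthogonal to the eigenvectors of $T^*T$ corresponding to $s_j(T)>\eta/(4\e)$. Then the right hand side is at most $\norm w^2/\e$. This gives the upper bound in \eqref{sandwich}.\qed

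\subsection{Proof of Corollary~\ref{well}}
Choose $\zeta\in C_c^\infty(\Omega)$ such that $\Omega\cap\supp(1-\zeta)$ lies inside the barrier, at a positive distance from the rest of $\Omega$. Let $\phi$ belong to the span of the $m$ Dirichlet eigenfunctions. We have $m=O(h^{-d})$, and Agmon's estimate \cite{Ag}, which needs no smoothness of $V$, gives
\[
\norm{(1-\zeta)\phi}+\norm{[H_0,\zeta]\phi}\le e^{-\alpha_0/h}\norm\phi
\]
for some $\alpha_0>0$ and all small $h$. So if $\alpha<\alpha_0$ and $h$ is small, then $u=\zeta\phi$ satisfies \eqref{qm} for all $\phi\ne0$. Hence $m(\Delta)\ge m$. Now apply Theorem~\ref{thm3} and Proposition~\ref{few}.\qed

\appendix

\section{Proof of Lemma~\ref{ext}}\label{appA}

1) We may assume that $V$ has compact support and that $g$ is smooth. Indeed, for fixed $h$ we have $\Phi_{V_{R'}}g\to\Phi_Vg$ in $L^2_{\rm loc}$ as $R'\to\infty$, so the general case follows from Fatou's lemma and density.

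Let $u=\Phi_V(E)g$, $k=\sqrt E/h$ and $s=k|x|$. We regard $w=|x|^{(d-1)/2}u$ as a function of $s$ with values in $L^2(\Sph)$. In this appendix, norms and inner products refer to that space. We have
\[
w''=s^{-2}\mathcal Lw+(W-1)w,\qquad\mathcal L=-\Delta_{\Sph}+\tfrac14(d-1)(d-3)\ge-\tfrac14,
\]
where $W=V/E$ satisfies $|W|\le C(1+s/k)^{-\rho}$. In particular,
\begin{equation}\label{Wb}
s|W|\le Ck,\qquad s|W|\le Ck^\rho s^{1-\rho}.
\end{equation}
Put $A=kR$. Since $R\ge Kh^{-\nu}$, we have
\begin{equation}\label{Ab}
A\ge cKk^2,\qquad A\ge cK,\qquad k^\rho A^{1-\rho}\le CK^{1-\rho}.
\end{equation}
Define
\[
\mathsf E(s)=\norm{w'}^2+\norm w^2-s^{-2}\ip{\mathcal Lw}{w}.
\]
As $s\to\infty$, the usual asymptotics of scattering solutions gives
\[
w=(4\pi h\sqrt E)^{-1/2}(e^{-is}g_-+e^{is}g_+)+O(1/s),
\]
and this formula can be differentiated. By the unitarity of $S(E)$, we have $\norm{g_\pm}=\norm g$. Hence
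\begin{equation}\label{Einf}
\mathsf E(\infty)=\norm g^2/(\pi h\sqrt E).
\end{equation}

2) We claim that $\mathsf E(A)\ge0$. For $0<s\le A$ put
\[
p(s)=(A/s)^{1/2}-1,\qquad v(s)=\exp\Bigl(-\int_s^Ap\Bigr)w(s),
\]
and
\[
\mathsf F=\norm{v'}^2+(1+p^2)\norm v^2-s^{-2}\ip{\mathcal Lv}{v}.
\]
Then $\mathsf F(A)=\mathsf E(A)$. Since $V$ is bounded, $u\in H^2_{\rm loc}\cap C^1$. So $\mathsf F$ is locally absolutely continuous, and $s^2\mathsf F\to0$ as $s\to0$. The equation for $v$ is
\[
v''+(1+p^2)v-s^{-2}\mathcal Lv=2pv'+(W+p')v .
\]
It gives
\[
(s^2\mathsf F)'=(2s+4s^2p)\norm{v'}^2+\bigl(s^2(1+p^2)\bigr)'\norm v^2+2s^2\Re\ip{(W+p')v}{v'} .
\]
We have $sp'=-(p+1)/2$, and so $(s^2(1+p^2))'=s(2+p^2-p)$. Thus $(s^2\mathsf F)'\ge0$ provided that
\[
(2+4sp)(2+p^2-p)\ge\bigl(s|W|+(p+1)/2\bigr)^2 .
\]
The left hand side is at least $(1+2sp)(3+p^2)\ge3+p^2+2sp^3$. The right hand side is at most $2s^2W^2+p^2+1$. So it suffices to check that
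\[
s^2W^2\le1+sp^3 .
\]
For $s\ge A/4$, \eqref{Wb} and \eqref{Ab} give $s|W|\le1$ if $K$ is large. For $s\le A/4$ we have $p\ge\frac12(A/s)^{1/2}$, and hence $sp^3\ge A/4$. By \eqref{Wb} and \eqref{Ab}, this is at least $s^2W^2$ if $K$ is large. The claim follows.

3) For $s\ge A$ put $\mu=2-(A/s)^\beta$, where $\beta=\min\{1,\rho-1\}$. Then $1\le\mu\le2$ and $0<\mu'\le2\mu/s$. We compute
\[
(\mu\mathsf E)'=\mu'\bigl(\norm{w'}^2+\norm w^2\bigr)+\Bigl(\frac{2\mu}s-\mu'\Bigr)s^{-2}\ip{\mathcal Lw}{w}+2\mu\Re\ip{Ww}{w'} .
\]
Since $\mathcal L\ge-\frac14$, it follows that
\[
(\mu\mathsf E)'\ge\bigl(\mu'-s^{-3}-2\sup_{\Sph}|W|\bigr)\bigl(\norm{w'}^2+\norm w^2\bigr).
\]
Here $\mu'=\beta A^\beta s^{-1-\beta}$. By \eqref{Wb} and \eqref{Ab}, the first bracket is at least $\mu'/2$ if $K$ is large. Integrating and using step 2, we obtain
\[
\beta A^\beta\int_A^\infty s^{-1-\beta}\norm w^2\,ds\le4\,\mathsf E(\infty).
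\]
For $s\ge A$ we have $s^{-\rho}\le A^{1+\beta-\rho}s^{-1-\beta}$. Therefore
\[
\int_{|x|\ge R}|x|^{-\rho}|u|^2\,dx=k^{\rho-1}\int_A^\infty s^{-\rho}\norm w^2\,ds\le CR^{1-\rho}\,\mathsf E(\infty),
\]
and \eqref{Einf} completes the proof.\qed

\section{Proof of Proposition~\ref{few}}\label{appB}

1) Let $0<\tau\le1$ and $R=K'h^{-\nu}\tau^{-1/(\rho-1)}$, where $K'\ge K$ is a large constant. By Proposition~\ref{tail}, $\norm{S(E;V)-S(E;V_R)}\le\tau/2$.

Let $u=\Phi_{V_R}(E)g$. Then $(H_0-E)\psi u=[H_0,\psi]u-V_Ru$, and $\F_E$ annihilates the left hand side. Hence
\[
S(E;V_R)-I=-2\pi i\,\F_E\chi_{3R}\,[H_0,\psi]\,\Phi_{V_R}(E).
\]
By \eqref{comm} and \eqref{ann}, $\norm{[H_0,\psi]\Phi_{V_R}(E)}\le C$. So by \eqref{sv}, the number of singular values of $S(E;V_R)-I$ above $\tau/2$ is at most
\[
C\bigl(R/h+\log(1/\tau)\bigr)^{d-1}\le Ch^{-\kappa}\tau^{-(d-1)/(\rho-1)} .
\]
The operator $S(E;V)-I$ is normal. Therefore the same quantity bounds the number of eigenvalues of $S(E;V)$ at a distance greater than $\tau$ from $1$.

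2) It follows that the measure in question is at most
\[
C\bigl(\tau+\delta+\delta h^{-\kappa}\tau^{-(d-1)/(\rho-1)}\bigr).
\]
If $h^{-\kappa}\delta\le1$, take $\tau=(h^{-\kappa}\delta)^q$, and note that $1/q=1+(d-1)/(\rho-1)$. If $h^{-\kappa}\delta>1$, the assertion is trivial.\qed

\begin{thebibliography}{99}
\bibitem{Ag} Agmon, S.: \emph{Lectures on exponential decay of solutions of second-order elliptic equations.} Princeton University Press, 1982.
\bibitem{BMR} Bony, J.-F., Michel, L., Ramond, T.: \emph{Applications of resonance theory without analyticity assumption.} arXiv:1912.02091.
\bibitem{BS} Bony, J.-F., Sj\"ostrand, J.: \emph{Trace formula for resonances in small domains.} J. Funct. Anal. {\bf 184} (2001), 402--418.
\bibitem{BB} Bouclet, J.-M., Bruneau, V.: \emph{Semiclassical resonances of Schr\"odinger operators as zeroes of regularized determinants.} Int. Math. Res. Not. (2008).
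\bibitem{BP} Bruneau, V., Petkov, V.: \emph{Meromorphic continuation of the spectral shift function.} Duke Math. J. {\bf 116} (2003), 389--430.
\bibitem{Bu} Burq, N.: \emph{Lower bounds for shape resonances widths of long range Schr\"odinger operators.} Amer. J. Math. {\bf 124} (2002), 677--735.
\bibitem{CV} Cardoso, F., Vodev, G.: \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II.} Ann. Henri Poincar\'e {\bf 3} (2002), 673--691.
\bibitem{Da} Datchev, K.: \emph{Quantitative limiting absorption principle in the semiclassical limit.} Geom. Funct. Anal. {\bf 24} (2014), 740--747.
\bibitem{DZ} Dyatlov, S., Zworski, M.: \emph{Mathematical theory of scattering resonances.} A.M.S., 2019.
\bibitem{GMS} Galkowski, J., Marchand, P., Spence, E. A.: \emph{Eigenvalues of the truncated Helmholtz solution operator under strong trapping.} arXiv:2101.02116.
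\bibitem{GMR} G\'erard, C., Martinez, A., Robert, D.: \emph{Breit--Wigner formulas for the scattering phase and the total scattering cross-section in the semi-classical limit.} Comm. Math. Phys. {\bf 121} (1989), 323--336.
\bibitem{KP} Kapur, P. L., Peierls, R.: \emph{The dispersion formula for nuclear reactions.} Proc. Roy. Soc. London A {\bf 166} (1938), 277--295.
\bibitem{K1} Kato, T.: \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient.} Comm. Pure Appl. Math. {\bf 12} (1959), 403--425.
\bibitem{K2} Kato, T.: \emph{Monotonicity theorems in scattering theory.} Hadronic J. {\bf 1} (1978), 134--154.
\bibitem{LP} Lax, P. D., Phillips, R. S.: \emph{Scattering theory.} Academic Press, 1967.
\bibitem{M} Macek, J.: \emph{Behavior of eigenphases near a resonance.} Phys. Rev. A {\bf 2} (1970), 1101--1103.
\bibitem{Na} Nakamura, S.: \emph{Scattering theory for the shape resonance model. I, II.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 50} (1989), 115--131, 133--142.
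\bibitem{NP} Nakamura, S., Pushnitski, A.: \emph{The spectrum of the scattering matrix near resonant energies in the semiclassical limit.} arXiv:1202.4702.
\bibitem{PZ1} Petkov, V., Zworski, M.: \emph{Breit--Wigner approximation and the distribution of resonances.} Comm. Math. Phys. {\bf 204} (1999), 329--351.
\bibitem{PZ2} Petkov, V., Zworski, M.: \emph{Semi-classical estimates on the scattering determinant.} Ann. Henri Poincar\'e {\bf 2} (2001), 675--711.
\bibitem{Po} Potapov, V. P.: \emph{The multiplicative structure of $J$-contractive matrix functions.} Trudy Moskov. Mat. Obshch. {\bf 4} (1955), 125--236.
\bibitem{Pu} Pushnitski, A.: \emph{The spectral shift function and the invariance principle.} J. Funct. Anal. {\bf 183} (2001), 269--320.
\bibitem{Sh} Shapiro, J.: \emph{Semiclassical resolvent bound for compactly supported $L^\infty$ potentials.} arXiv:1802.09008.
\bibitem{Si} Simonius, M.: \emph{Overlapping resonances and unitarity: a product representation for the $S$-matrix.} Nucl. Phys. A {\bf 218} (1974), 53--60.
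\bibitem{St1} Stefanov, P.: \emph{Quasimodes and resonances: sharp lower bounds.} Duke Math. J. {\bf 99} (1999), 75--92.
\bibitem{St2} Stefanov, P.: \emph{Estimates on the residue of the scattering amplitude.} Asymptot. Anal. {\bf 32} (2002), 317--333.
\bibitem{TZ} Tang, S.-H., Zworski, M.: \emph{From quasimodes to resonances.} Math. Res. Lett. {\bf 5} (1998), 261--272.
\bibitem{Vo} Vodev, G.: \emph{Semi-classical resolvent estimates for short-range $L^\infty$ potentials. II.} arXiv:1901.01004.
\bibitem{W} Wigner, E. P.: \emph{Lower limit for the energy derivative of the scattering phase shift.} Phys. Rev. {\bf 98} (1955), 145--147.
\bibitem{Y} Yafaev, D. R.: \emph{Mathematical scattering theory. Analytic theory.} A.M.S., 2010.
\bibitem{Z} Zworski, M.: \emph{Quantum resonances and partial differential equations.} Proc. ICM 2002, Vol.~III; arXiv:math/0304400.
\end{thebibliography}

\end{document}
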